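\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Zero-free cones and stellar rank]{Zero-free cones for the quantum harmonic oscillator and states of finite stellar rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the harmonic oscillator on $\R^d$. For $\psi\in L^2(\R^d)$, consider the phase-shifted wavefunctions, or fractional Fourier transforms,
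\[
u(\theta,x):=(e^{-i\theta H}\psi)(x),\qquad \theta\in\R .
\]
The state $\psi$ has finite stellar rank if it is a polynomial times a Gaussian. For $d=1$, and under an exponential energy bound, Cerf, Wassner, Davis, Arzani and Chabaud~\cite{CWDAC} characterized these states by the complex zeros of the wavefunction. They studied when such zeros become real, and asked for an extension to several degrees of freedom.

We give a characterization by real zeros, valid in every dimension and with no energy bound: $\psi$ has finite stellar rank if and only if $u$ is continuous and nowhere zero on $\R\times\Gamma$ for some open cone $\Gamma$, however narrow and distant. For $d=1$, the rank is the winding number of $u(\cdot,x)$ at any point $x\in\Gamma$. We deduce that the Gaussians are the only states that stay continuous and nowhere zero under independent phase shifts of their modes.
\end{abstract}

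\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $d\ge1$ and $H:=\frac12(-\Delta+|x|^2-d)$. The spectrum of $H$ is $\{0,1,2,\dots\}$, and we write $\Pi_n$ for the spectral projections. For $\psi\in L^2(\R^d)$, the solution of $i\partial_\theta u=Hu$ with $u(0)=\psi$ is
\begin{equation}\label{eq:u}
u(\theta)=e^{-i\theta H}\psi=\sum_{n\ge0}w^n\,\Pi_n\psi,\qquad w:=e^{-i\theta}.
\end{equation}
It satisfies $u(\theta+\pi,x)=u(\theta,-x)$, and $u(\pi/2)$ is the unitary Fourier transform $\widehat\psi$. In quantum optics, $\psi$ is a pure state of $d$ modes and $|u(\theta,\cdot)|^2$ is the density observed in a homodyne measurement at phase $\theta$.

We say that $\psi$ has \emph{finite stellar rank} if
\begin{equation}\label{eq:PG}
\psi(x)=P(x)\exp\left(-\tfrac12\,x\cdot Zx+b\cdot x\right),
\end{equation}
where $P\ne0$ is a polynomial, $b\in\C^d$, and $Z$ is a complex symmetric matrix with $\re Z$ positive definite. The dot product is always bilinear. The \emph{stellar rank} is $r=\deg P$, so the states of rank zero are the Gaussians. This measure of non-Gaussianity was introduced by Chabaud, Markham and Grosshans~\cite{CMG}; see \cite{CM} for several modes.

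\subsection{Zeros of wavefunctions}
Cerf, Wassner, Davis, Arzani and Chabaud~\cite{CWDAC} related the stellar rank to the zeros of $\psi$ when $d=1$. They assume that
\begin{equation}\label{eq:energy}
\sum_{n\ge0}s^n\|\Pi_n\psi\|_2^2<\infty\qquad\text{for some }s>1 .
\end{equation}
They prove that $\psi$ is then entire of order at most two, and that it has rank $r$ exactly when it has $r$ complex zeros. Their example $e^{-x^4}$ shows that \eqref{eq:energy} cannot be dropped from this statement.

Only real zeros of $u$ are visible in the densities $|u(\theta,\cdot)|^2$. In \cite{CWDAC}, real zeros are shown to exist for states of finite rank whose complex zeros are far apart, or are simple and unevenly divided between the two half-planes. The extension of the theory to $L^2(\R^d)$ is left there as an open problem. This leads to the following question: do the real zeros of $u$ decide, in any dimension, whether $\psi$ has finite stellar rank?

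\subsection{Main result}
We show that they do, and that no assumption like \eqref{eq:energy} is needed.

\begin{definition}\label{def:cone}
A \emph{cone} is a set $\Gamma=x_*+\Gamma_0$, where $x_*\in\R^d$ and $\Gamma_0\subset\R^d$ is nonempty, open, convex and invariant under positive dilations. We say that $u$ is \emph{zero-free on $\Gamma$} if it agrees almost everywhere on $\R\times\Gamma$ with a continuous function that has no zeros. A continuous argument $S$ of this function then satisfies
\[
S(\theta+2\pi,x)=S(\theta,x)-2\pi M
\]
for an integer $M$ independent of $(\theta,x)$. We call $M$ the \emph{winding number} of $u$ on $\Gamma$.
\end{definition}

\begin{theorem}[Zero-free cones]\label{MT}
Let $d\ge1$ and $\psi\in L^2(\R^d)$, and let $u$ be given by \eqref{eq:u}. The following are equivalent.
\begin{enumerate}
\item $\psi$ has finite stellar rank.
\item $u$ is zero-free on some cone.
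\end{enumerate}
In that case, the rank $r$ and the winding number $M$ on any such cone satisfy $r\le M$, with equality if $d=1$.
\end{theorem}

In particular, a smooth state of infinite rank produces zeros arbitrarily far out in every direction. The same is true for the free Schr\"odinger equation, in the following sense.

\begin{cor}\label{cor:escape}
Let $\psi\ne0$ be a Schwartz function that is not of the form \eqref{eq:PG}, and let $e\in\R^d$ be a unit vector.
\begin{enumerate}
\item There are zeros $(\theta_k,x_k)\in\R\times\R^d$ of $u$ with $|x_k|\to\infty$ and $x_k/|x_k|\to e$.
\item If the real zeros of $\widehat\psi$ form a bounded set, then $e^{it\Delta/2}\psi$ has zeros $(t_k,x_k)\in\R\times\R^d$ with $|x_k|/(1+|t_k|)\to\infty$.
\end{enumerate}
\end{cor}

Our second theorem concerns states with no zeros at all. Put $H_j:=\frac12(-\partial_j^2+x_j^2-1)$.

\begin{theorem}[States without zeros]\label{thm:nodeless}
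Let $\psi\in L^2(\R^d)$.
\begin{enumerate}
\item Suppose that $u$ is zero-free on $\R^d$, so that \eqref{eq:PG} holds. If $\re Z$ and $\ima Z$ commute, then $\psi$ is a Gaussian. They always commute if $d=1$, if $\psi$ is real-valued, or if $\psi$ is radial.
\item The function $(\theta_1,\dots,\theta_d,x)\mapsto(e^{-i\sum_j\theta_jH_j}\psi)(x)$ has a continuous representative without zeros if and only if $\psi$ is a Gaussian.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (2) of Theorem~\ref{MT} has little room to spare. By \eqref{eq:mehler} below, the state $\psi(x)=\cos(x_1)e^{-|x|^2/2}$, which has infinite rank, evolves into
\[
u(\theta,x)=\cos(wx_1)\exp\left(-\tfrac12|x|^2+\tfrac14(w^2-1)\right).
\]
This function vanishes only when $\theta\in\pi\Z$, so not even one instant per half-period can be omitted. It has no zeros in the slab $|x_1|<\pi/2$, so the cone cannot be replaced by a cylinder or a slab.
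\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether the commutation hypothesis can be removed from Theorem~\ref{thm:nodeless}(1). We also do not prove the conjecture of \cite{CWDAC} that, for a one-mode state of finite rank, \emph{each} complex zero becomes real at some time.
\end{remark}

\subsection{Strategy of the proof and novelties}
The proof of Theorem~\ref{MT} has three parts.
\begin{itemize}
\item[(a)] A count of zeros in complex time (Lemma~\ref{lem:count}). We restrict $u$ to a loop that travels a long way out along a ray of $\Gamma$ and returns. After multiplication by an explicit phase, the restriction is holomorphic in $|w|<1$. The zero-free region prevents zeros from crossing the unit circle, so there are exactly $M$ of them, however long the loop is.
\item[(b)] A compactness lemma (Lemma~\ref{lem:compact}). Near its turning point, a long loop is close to a parabola $x_0+s^2e$. The phase in (a) diverges, but in the limit it is a real cubic polynomial in $s$. We show that such a factor does not destroy normality. It follows that $\psi$ continues from each ray to an entire function with at most $M$ zeros.
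\item[(c)] The existence of zero-free cones for states of finite rank (Lemma~\ref{lem:direction}). This is immediate for $d=1$. For $d\ge2$ we have to exclude a hypersurface of zeros that sweeps over all directions as $\theta$ varies. We do so by computing a degree as a Gaussian expectation.
\end{itemize}
The main difference from \cite{CWDAC} lies in (b): analyticity and growth bounds are deduced from the absence of real zeros, instead of being consequences of \eqref{eq:energy}. The device used there, bounding a positive inverse moment by local data, goes back to Laguerre and to Lindwart and P\'olya~\cite{LP}, who applied it to limits of polynomials with restricted zeros; see \cite[Ch.~VIII]{Levin}. We apply it to the boundary modulus of an outer function.

We close with other related results. Hudson~\cite{Hudson} proved that the Gaussians are the only pure states with nonnegative Wigner function, and Soto and Claverie~\cite{SC} extended this to all dimensions. Gr\"ochenig, Jaming and Malinnikova~\cite{GJM} studied cross-Wigner distributions without zeros. The result closest to ours in form is due to Abreu, Chabaud, Dias and Prata~\cite{ACDP}: a one-mode state whose Wigner function has a bounded zero set is of the form \eqref{eq:PG}. Since $|u(\theta,x)|^2$ is the integral of the Wigner function over an affine subspace at distance $|x|$ from the origin, for Schwartz functions their hypothesis implies condition (2) of Theorem~\ref{MT}. Polynomials times Gaussians are also the extremal class in the Beurling-type uncertainty principle of Bonami, Demange and Jaming~\cite{BDJ}, where the hypothesis is one of decay.

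\subsection*{Organization of this work}
Section~\ref{sec:prelim} collects explicit formulas for the flow. Zeros in complex time are counted in Section~\ref{sec:count}. Section~\ref{sec:cont} continues $\psi$ analytically, first along rays and then to $\C^d$. Section~\ref{sec:cones} constructs zero-free cones and completes the proofs of Theorem~\ref{MT} and Corollary~\ref{cor:escape}. Theorem~\ref{thm:nodeless} is proved in Section~\ref{sec:nodeless}.

\section{Preliminaries}\label{sec:prelim}

When $u$ is zero-free on $\Gamma$, the symbol $u$ denotes its continuous representative on $\R\times\Gamma$. Since $\theta\mapsto u(\theta)$ is continuous in $L^2$, this function represents $u(\theta)$ on $\Gamma$ for every $\theta$. We write $\C_+$ for the open upper half-plane.

\subsection{The oscillator flow}
We first recall the invariance under translations in phase space.

\begin{lemma}\label{lem:translate}
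Let $q,p\in\R^d$, $X(\theta)=q\cos\theta+p\sin\theta$, and $\psi^{q,p}(y)=e^{-ip\cdot y}\psi(y+q)$. Then
\[
(e^{-i\theta H}\psi^{q,p})(y)=\exp\left(-i\dot X\cdot y-\tfrac i2\bigl(X\cdot\dot X-q\cdot p\bigr)\right)u(\theta,y+X(\theta)).
\]
\end{lemma}

\begin{proof}
For Schwartz $\psi$, the right-hand side solves $i\partial_\theta v=Hv$, because $\ddot X=-X$ and $\frac{d}{d\theta}(X\cdot\dot X)=|\dot X|^2-|X|^2$. It equals $\psi^{q,p}$ at $\theta=0$. The general case follows by density.
\end{proof}

Let $Z$ be as in \eqref{eq:PG}, and put
\begin{equation}\label{eq:A}
A(\theta):=\cos\theta\,I+i\sin\theta\,Z=\frac{(I+Z)+w^2(I-Z)}{2w}.
\end{equation}
The eigenvalues of $Z$ have positive real part, so the numerator is invertible for $|w|\le1$. Mehler's formula and a Gaussian integration (see \cite{Folland}) give, for $\kappa\in\C^d$,
\begin{equation}\label{eq:mehler}
e^{-i\theta H}\bigl(e^{-\frac12x\cdot Zx+\kappa\cdot x}\bigr)
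=G_\theta(x)\exp\left(\kappa\cdot A^{-1}x+\tfrac i2\sin\theta\;\kappa\cdot A^{-1}\kappa\right),
\end{equation}
where $G_\theta(x):=\det(wA)^{-1/2}\exp\bigl(\frac i2\,x\cdot\dot AA^{-1}x\bigr)$.

\begin{lemma}\label{lem:evolve}
Let $\psi$ be given by \eqref{eq:PG}, and let $P^{\rm top}$ be the homogeneous part of $P$ of degree $r=\deg P$. Then
\[
u(\theta,x)=P_\theta(x)\,e^{Q_\theta(x)},
\]
where $P_\theta$ and $Q_\theta$ are polynomials of degrees $r$ and $2$ whose coefficients are continuous and $2\pi$-periodic in $\theta$. The part of $P_\theta$ of degree $r$ is $P^{\rm top}(A(\theta)^{-1}x)$. The coefficients of $P_\theta$ are holomorphic functions of $w$ near $|w|\le1$.
\end{lemma}

\begin{proof}
Apply $P(\partial_\kappa)$ to \eqref{eq:mehler} at $\kappa=b$. By \eqref{eq:A}, the functions $A^{-1}$, $\sin\theta\,A^{-1}$ and $\log\det(wA)$ are holomorphic in $w$ near $|w|\le1$.
\end{proof}

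\subsection{A closed class of entire functions}
For an integer $M\ge0$, let $\mathcal E_M$ be the set of functions $Pe^Q$ of one complex variable, where $P\ne0$ and $Q$ are polynomials with $\deg P\le M$ and $\deg Q\le2$.

\begin{lemma}\label{lem:closed}
Suppose that $f_j\in\mathcal E_M$ converge uniformly on $[0,1]$ to a function without zeros. Then they converge locally uniformly on $\C$ to an element of $\mathcal E_M$.
\end{lemma}

\begin{proof}
Write $f_j=P_je^{Q_j}$, where the coefficient vector of $P_j$ has norm one. Every subsequence has a further subsequence along which $P_j\to P\ne0$. On a closed subinterval of $[0,1]$ where $P$ does not vanish, $e^{Q_j}$ converges uniformly to a function without zeros. After adding multiples of $2\pi i$, the $Q_j$ converge uniformly there, and hence coefficientwise. Thus the subsequence converges locally uniformly on $\C$ to an element of $\mathcal E_M$. By the identity theorem, the limit does not depend on the subsequence.
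\end{proof}

\section{Zeros in complex time}\label{sec:count}

In this section and the next, $\psi\in L^2(\R^d)$ and $u$ is zero-free on $\Gamma=x_*+\Gamma_0$, with winding number $M$. Fix a unit vector $e\in\Gamma_0$. For $x_0\in\Gamma$ and $L\ge1$, define
\[
\ell_L(\theta):=x_0+L(1-\cos\theta)e,\qquad
\beta_L(\theta):=L(L+x_0\cdot e)\sin\theta-\tfrac14L^2\sin2\theta .
\]
The loop $\ell_L$ lies in $\Gamma$.

\begin{lemma}\label{lem:count}
The function $e^{-i\beta_L(\theta)}u(\theta,\ell_L(\theta))$ is the boundary value of a function of $w$ that is continuous on $|w|\le1$, holomorphic in $|w|<1$, and has exactly $M$ zeros, counted with multiplicity. In particular $M\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:translate} with $q=-Le$ and $p=0$, and put $v(\theta)=e^{-i\theta H}\psi^{q,0}$. For $y$ in a neighborhood of $y_0:=x_0+Le$, the loop $y+X(\theta)$ stays in $\Gamma$. Hence $v(\theta,y)$ is continuous for these $y$, and
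\[
v(\theta,y_0)=e^{-i\beta_L(\theta)}u(\theta,\ell_L(\theta)).
\]
For $n<0$, the integral $\int_0^{2\pi}e^{in\theta}v(\theta,y)\,d\theta$ vanishes for almost every $y$, by \eqref{eq:u}. It is continuous near $y_0$, so it vanishes at $y_0$. This gives the holomorphic extension.

The phase $\beta_L$ is periodic, and $\ell_L$ contracts to a point inside $\Gamma$. Therefore $v(\cdot,y_0)$ winds $M$ times about the origin as $w$ describes the unit circle. The argument principle gives the number of zeros.
\end{proof}

We transfer this function to $\C_+$ by the substitution
\[
w=\frac{\sqrt{2L}+is}{\sqrt{2L}-is},\qquad\text{that is,}\qquad s=-\sqrt{2L}\,\tan\frac\theta2,
\]
and call the result $g_L(s)$. It is continuous on $\overline{\C_+}\cup\{\infty\}$ and holomorphic in $\C_+$. It has $M$ zeros in $\C_+$ and none on $\R\cup\{\infty\}$.

\begin{lemma}\label{lem:limit}
The following hold.
\begin{enumerate}
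\item For every $x_0\in\Gamma$ there are real polynomials $b_L$ of degree at most $3$ such that
\[
e^{ib_L(s)}g_L(s)\longrightarrow u(0,x_0+s^2e)\qquad(L\to\infty),
\]
locally uniformly for $s\in\R$.
\item For almost every $x_0\in\Gamma$ there is a sequence $L_j\to\infty$ with
\[
\sup_j\int_\R\frac{|g_{L_j}(s)|^2}{1+s^2}\,ds<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ range over a bounded interval, and put $\tau=\tan(\theta/2)=-s/\sqrt{2L}$ with $|\theta|<\pi$. Then $\theta\to0$ and $L(1-\cos\theta)=s^2/(1+\tau^2)\to s^2$. Both $\sin\theta$ and $\sin2\theta$ are odd analytic functions of $\tau$. Expanding them to third order gives
\[
\beta_L(\theta)=b_L(s)+O(L^2|\tau|^5)=b_L(s)+O(L^{-1/2}),
\]
with $b_L$ real of degree at most $3$. The continuity of $u$ now proves (1).

For fixed $s$ and $L$, the function $x_0\mapsto|g_L(s)|$ is a translate of $|u(\theta,\cdot)|$. Hence
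\[
\int_\Gamma\int_\R\frac{|g_L(s)|^2}{1+s^2}\,ds\,dx_0\le\pi\|\psi\|_2^2 .
\]
Fatou's lemma along $L=1,2,\dots$ proves (2).
\end{proof}

\section{Analytic continuation}\label{sec:cont}

\subsection{A compactness lemma}
The point of the next statement is that the coefficients of the polynomials $b_j$ are not assumed to be bounded.

\begin{lemma}\label{lem:compact}
Let $g_j$ be continuous on $\overline{\C_+}\cup\{\infty\}$ and holomorphic in $\C_+$, with at most $M$ zeros in $\C_+$ and none on $\R\cup\{\infty\}$. Assume that
\begin{equation}\label{eq:L2}
\sup_j\int_\R\frac{|g_j(\lambda)|^2}{1+\lambda^2}\,d\lambda<\infty .
\end{equation}
Let $b_j$ be real polynomials of degree at most $4$, and suppose that $F_j:=e^{ib_j}g_j$ converges locally uniformly on $\R$ to a function $g$ without zeros. Then $g$ has a continuous extension to $\overline{\C_+}$ that is holomorphic in $\C_+$, has at most $M$ zeros, and satisfies
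\begin{equation}\label{eq:growth}
|g(s)|\le C\bigl(1+(\ima s)^{-1/2}\bigr)e^{C|s|^5},\qquad s\in\C_+ .
\end{equation}
\end{lemma}

\begin{proof}
All constants $C,c>0$ below are independent of $j$ and $s$.

\smallskip\noindent
\emph{Step 1: factorization.} For a bounded real function $h$, put
\[
\mathcal N[h](s):=\frac1\pi\int_\R\left(\frac1{\lambda-s}-\frac{\lambda}{1+\lambda^2}\right)h(\lambda)\,d\lambda .
\]
Its imaginary part in $\C_+$ is the Poisson integral $\mathcal P[h]$. Let $B_j$ be the finite Blaschke product with the same zeros as $g_j$, and let $h_j=-\log|g_j|$ on $\R$. The quotient $g_j/B_j$ has a continuous logarithm on $\overline{\C_+}\cup\{\infty\}$, whose real part is $-\mathcal P[h_j]$. Thus $g_j$ is a unimodular constant times $B_j\exp(i\mathcal N[h_j])$.

Split $h_j=\mu_j+\nu_j$, where
\[
\mu_j:=\max\{h_j,0\}\,\mathbf 1_{\{|\lambda|>2\}}\ge0 .
\]
The functions $\nu_j$ are uniformly bounded on $[-2,2]$, and equal $-\log^+|g_j|$ outside this interval. Using \eqref{eq:L2}, we get
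\begin{equation}\label{eq:nu}
\int_\R\frac{|\nu_j|}{1+\lambda^2}\,d\lambda\le C,\qquad
-\nu_j\le\tfrac12\log\bigl(1+|g_j|^2\bigr).
\end{equation}
Next, write
\begin{equation}\label{eq:K}
\frac1{\lambda-s}=\sum_{k=0}^4\frac{s^k}{\lambda^{k+1}}+\mathcal K(\lambda,s),\qquad
\mathcal K(\lambda,s):=\frac{s^5}{\lambda^5(\lambda-s)},
\end{equation}
and set $T_j(s):=\frac1\pi\int\mathcal K(\lambda,s)\mu_j(\lambda)\,d\lambda$. This function is holomorphic across $(-2,2)$ and real on that interval. The difference $\mathcal N[\mu_j]-T_j$ is a real polynomial of degree at most $4$. Absorbing it together with $b_j$ and the unimodular constant, we obtain
\begin{equation}\label{eq:factor}
F_j=B_j\exp\bigl(i\mathcal N[\nu_j]+iT_j+ip_j\bigr),
\end{equation}
where $p_j$ is a real polynomial of degree at most $4$. Note that $\mathcal N[\nu_j]=\mathcal N[h_j]-\mathcal N[\mu_j]$ extends continuously to $(-2,2)$.

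\smallskip\noindent
\emph{Step 2: bounds for $\mu_j$ and $p_j$.} We compare continuous arguments in \eqref{eq:factor} on $[-1,1]$. The argument of $F_j$ has bounded oscillation, since $F_j\to g$ uniformly and $g$ has no zeros. The argument of $B_j$ has oscillation at most $2\pi M$. The function $\re\mathcal N[\nu_j]$ is bounded in $L^2(-1,1)$: the part of $\nu_j$ on $[-2,2]$ is handled by the $L^2$ bound for the Hilbert transform, and the rest by \eqref{eq:nu}. After changing $p_j$ by a multiple of $2\pi$, we conclude that
\begin{equation}\label{eq:Tp}
\|T_j+p_j\|_{L^2(-1,1)}\le C .
\end{equation}
For $-1\le s\le1$, the positivity of $\mu_j$ gives
\[
(T_j+p_j)^{(5)}(s)=\frac{120}\pi\int\frac{\mu_j(\lambda)}{(\lambda-s)^6}\,d\lambda\ge c\int\frac{\mu_j(\lambda)}{\lambda^6}\,d\lambda .
\]
Multiply by a fixed nonnegative $\chi\in C_c^\infty(-1,1)$ of integral one, and integrate by parts five times. By \eqref{eq:Tp},
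\begin{equation}\label{eq:moment}
\int\frac{\mu_j(\lambda)}{\lambda^6}\,d\lambda\le C .
\end{equation}
It follows that $|T_j|\le C$ on $[-1,1]$. A second use of \eqref{eq:Tp} shows that the coefficients of $p_j$ are bounded.

\smallskip\noindent
\emph{Step 3: growth.} Let $s\in\C_+$. If $|\lambda|\ge2|s|$, then $|\mathcal K(\lambda,s)|\le2|s|^5\lambda^{-6}$. If $|\lambda|<2|s|$, then \eqref{eq:K} and $\ima(\lambda-s)^{-1}>0$ give
\[
\ima\mathcal K(\lambda,s)\ge-\sum_{k=1}^4\frac{|s|^k}{|\lambda|^{k+1}}\ge-\frac{30|s|^5}{\lambda^6}.
\]
Hence $\ima T_j(s)\ge-C|s|^5$, by \eqref{eq:moment}. We insert this in \eqref{eq:factor}, and use $|B_j|\le1$, the second inequality in \eqref{eq:nu}, and Jensen's inequality. The result is
\begin{equation}\label{eq:Fj}
|F_j(s)|\le C\bigl(1+\mathcal P[|g_j|^2](s)\bigr)^{1/2}e^{C|s|^5}.
\end{equation}
Since $(1+\lambda^2)\ima s/|\lambda-s|^2\le(1+2|s|^2)/\ima s$, the bound \eqref{eq:L2} shows that every $F_j$ satisfies \eqref{eq:growth}.

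\smallskip\noindent
\emph{Step 4: convergence.} The functions $|g_j|=|F_j|$ are uniformly bounded on each compact interval of $\R$. Together with \eqref{eq:L2}, this bounds $\mathcal P[|g_j|^2]$ uniformly on each bounded subset of $\C_+$. By \eqref{eq:Fj}, the $F_j$ are uniformly bounded on each closed half-disc centered at the origin. They converge uniformly on its diameter. The two-constants theorem, applied to $F_j-F_k$, shows that they converge uniformly on the closed half-disc of half the radius. The limit is the required extension, and Hurwitz's theorem bounds the number of its zeros.
\end{proof}

\subsection{Continuation along rays}

\begin{prop}\label{prop:ray}
For all $\theta\in\R$, $x_0\in\Gamma$ and $e\in\Gamma_0$, there is $f_{\theta,x_0,e}\in\mathcal E_M$ such that
\[
u(\theta,x_0+te)=f_{\theta,x_0,e}(t),\qquad t\ge0 .
\]
It depends continuously on $(\theta,x_0,e)$ in the topology of locally uniform convergence on $\C$.
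\end{prop}

\begin{proof}
The hypothesis on $u$ is invariant under translations in $\theta$, and $\mathcal E_M$ is invariant under dilations. We may therefore take $\theta=0$ and $|e|=1$.

Let $x_0$ satisfy Lemma~\ref{lem:limit}(2). Then Lemma~\ref{lem:compact} applies to $g_{L_j}$, with limit $g(s)=u(0,x_0+s^2e)$. This function is even on $\R$. Setting $g(s)=g(-s)$ in the lower half-plane, we obtain an even entire function, by Morera's theorem. The factor $|\ima s|^{-1/2}$ is locally integrable, so \eqref{eq:growth} and the mean value inequality on unit discs give $|g(s)|\le Ce^{C|s|^5}$.

Hence $g(s)=f(s^2)$, where $f$ is entire of order at most $5/2$. The map $s\mapsto s^2$ sends $\C_+$ conformally onto $\C\setminus[0,\infty)$, and $f$ has no zeros on $[0,\infty)$. Thus $f$ has at most $M$ zeros. Since $5/2<3$, Hadamard's factorization theorem gives $f\in\mathcal E_M$.

This proves the first assertion for almost every $x_0\in\Gamma$. Lemma~\ref{lem:closed} and the continuity of $u$ extend it to every $x_0\in\Gamma$, and also give the continuous dependence.
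\end{proof}

\subsection{Continuation in several variables}
Fix $x_0\in\Gamma$ and a closed cube $K\subset\Gamma_0$ with nonempty interior and sides parallel to the axes.

\begin{lemma}\label{lem:entire}
The function $\psi$ agrees almost everywhere on $\R^d$ with an entire function $\Psi$ on $\C^d$. For each $e\in K$, the function $t\mapsto\Psi(x_0+te)$ belongs to $\mathcal E_M$.
\end{lemma}

\begin{proof}
Consider the Fej\'er means
\[
\sigma_N:=\sum_{n=0}^N\left(1-\frac n{N+1}\right)\Pi_n\psi .
\]
They are finite sums of Hermite functions, hence entire, and $\sigma_N\to\psi$ in $L^2(\R^d)$. Let $J_N\ge0$ be the Fej\'er kernel. For $e\in K$ we have
\[
\sigma_N(x_0+te)=\frac1{2\pi}\int_0^{2\pi}J_N(\theta)f_{\theta,x_0,e}(t)\,d\theta,
\]
first for $t\ge0$, and then for all $t\in\C$ by the identity theorem. By Proposition~\ref{prop:ray} and compactness, the right-hand side is bounded for $|t|\le T$ by a constant $C(T)$ independent of $N$ and $e$.

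Expand $\sigma_N(x_0+z)=\sum_k\sigma_{N,k}(z)$ in homogeneous polynomials. Cauchy's estimate gives $|\sigma_{N,k}|\le C(T)T^{-k}$ on $K$. A polynomial of degree $k$ that is bounded by $1$ on $K$ is bounded by $C_K^k$ on the unit ball of $\C^d$, where $C_K$ depends only on $K$. This follows from Bernstein's growth estimate for an interval, applied in each variable. Therefore
\[
|\sigma_{N,k}(z)|\le C(T)\,(C_K|z|/T)^k,\qquad z\in\C^d .
\]
As $T$ is arbitrary, the $\sigma_N$ are locally uniformly bounded on $\C^d$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $\Psi$. It equals $\psi$ almost everywhere on $\R^d$, and hence equals $u(0,\cdot)$ on $\Gamma$. Thus $\Psi(x_0+te)=f_{0,x_0,e}(t)$.
\end{proof}

\begin{prop}\label{prop:necessity}
The function $\psi$ is of the form \eqref{eq:PG}, with $\deg P\le M$.
\end{prop}

\begin{proof}
We use Kronecker's determinantal criterion for rationality. Put $\Phi(z)=\Psi(x_0+z)$ and $D=z\cdot\nabla$. Since $\Phi(0)\ne0$, near the origin we have
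\[
D\Phi/\Phi=\sum_{k\ge1}\Lambda_k(z),
\]
with $\Lambda_k$ a homogeneous polynomial of degree $k$. Let $e\in K$ and write $\Phi(te)=P_e(t)\exp Q_e(t)$ as in Lemma~\ref{lem:entire}. Then
\[
P_e(t)\sum_{k\ge1}\Lambda_k(e)t^k=tP_e'(t)+tP_e(t)Q_e'(t)
\]
has degree at most $M+2$. Hence the linear system
\[
\sum_{i=0}^Ma_i\Lambda_{k-i}(z)=0,\qquad k\ge M+3,
\]
has a nonzero solution for every $z\in K$. Its minors of size $M+1$ are polynomials that vanish on $K$, so they vanish identically. The system therefore has a nonzero solution with $a_i\in\C[z]$.

For this solution, $\sum_ia_i(z)t^i\cdot\sum_k\Lambda_k(z)t^k$ is a polynomial in $(z,t)$. Fix $t\ne0$ such that $\sum_ia_it^i$ is not the zero polynomial, and rescale $z$. We obtain polynomials $\mathfrak a\ne0$ and $\mathfrak b$ such that
\begin{equation}\label{eq:rational}
\mathfrak a\,D\Phi=\mathfrak b\,\Phi\qquad\text{on }\C^d .
\end{equation}

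Suppose that $\Phi(z)=0$. The function $t\mapsto\Phi(tz)$ is not identically zero, and $(D\Phi)(tz)=t\frac d{dt}\Phi(tz)$ vanishes at $t=1$ to a strictly lower order. By \eqref{eq:rational}, $\mathfrak a(z)=0$. Thus the zero set of $\Phi$ lies in that of $\mathfrak a$. The zero set of an irreducible polynomial is irreducible as an analytic set; see \cite{Chirka}. It follows that the divisor of $\Phi$ is that of a product $P$ of powers of irreducible factors of $\mathfrak a$. Hence $\Phi=P\exp Q$ with $Q$ entire.

For $e\in K$, Lemma~\ref{lem:entire} shows that $P(te)$ has degree at most $M$ and that $Q(te)$ is a polynomial of degree at most $2$. The homogeneous parts of $P$ and $Q$ of higher degree vanish on $K$, and so they vanish identically.

It remains to check the sign of the quadratic part of $\re Q$. Given a direction, the restriction of $\psi$ to almost every line in that direction is nonzero and square integrable. A nonzero polynomial times $\exp(\alpha t^2+\alpha't)$ lies in $L^2(\R)$ only if $\re\alpha<0$. Hence this quadratic part is negative definite.
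\end{proof}

\section{Existence of zero-free cones}\label{sec:cones}

\subsection{Directions without zeros}
In this subsection, $W$ is a complex symmetric matrix with $V:=\re W$ positive definite, and $R=R(t):=(W+it)^{-1}$. For real $t$ we have
\begin{equation}\label{eq:R}
\overline R^{\,-1}=2V-R^{-1},\qquad
\re R=RV\overline R=\overline RVR,\qquad
\int_\R\re R\,dt=\pi I .
\end{equation}
The last identity follows by closing the contour in the lower half-plane, where $R$ is holomorphic and $R=(it)^{-1}I+O(t^{-2})$.

\begin{lemma}\label{lem:direction}
Let $F\ne0$ be a homogeneous polynomial on $\C^d$. For all $e\in\R^d$ outside the zero set of a nonzero polynomial,
\[
F(R(t)e)\ne0\qquad\text{for every }t\in\R .
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is irreducible, of degree $r\ge1$. Put $h(t,x)=F(R(t)x)$. Choose a rational function $c(t)$ such that $f:=ch$ is a polynomial in $(t,x)$ with no nonconstant factor depending on $t$ alone. The polynomial $h$ is irreducible over the field $\C(t)$, so $f$ is irreducible by Gauss's lemma. The identity
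\[
c(t)F(\xi)=f(t,(W+it)\xi)
\]
shows that $c$ is a polynomial, and that it can vanish only where $W+it$ is singular. All these points lie in $\C_+$. Since $(it)^rh\to F$ as $t\to\infty$, we obtain
\begin{equation}\label{eq:deg}
\deg_tf=\deg c-r,\qquad \int_\R\ima\frac{c'}{c}\,dt=\pi\deg c .
\end{equation}

We claim that \emph{if $f$ is a constant multiple of a real polynomial, then $\deg_tf=0$.} Rescaling $c$, we may assume that $f$ is real.

Let $\xi$ be a circular complex Gaussian vector with covariance $\E\,\xi\xi^*=V^{-1}$, and normalize $F$ so that $\E|F(\xi)|^2=1$. For real $t$, the vector $x=(W+it)\xi$ has covariance $\Sigma=(\re R)^{-1}$, by \eqref{eq:R}. This matrix is real, so $\overline x$ has the same law as $x$. Consequently, $\E\,g_1(x)\overline{g_2(x)}$ is real whenever $g_1,g_2$ are real polynomials. For arbitrary polynomials, Gaussian integration by parts reads
\begin{equation}\label{eq:ibp}
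\E\,x_kg_1\overline{g_2}=\sum_l\Sigma_{kl}\,\E\,g_1\overline{\partial_lg_2}.
\end{equation}

Define the Hermitian matrices
\[
\mathcal G_0:=\E\,\nabla F(\xi)\nabla F(\xi)^*,\qquad
\mathcal G(t):=\E\,\nabla_xh\,(\nabla_xh)^*=R\,\mathcal G_0\overline R .
\]
Since $h=f/c$, the matrix $\mathcal G(t)$ is real. Letting $t\to\infty$ in $t^2\mathcal G(t)$, we see that $\mathcal G_0$ is real as well. Hence $R\mathcal G_0\overline R=\overline R\mathcal G_0R$. Multiplying by $\overline R^{\,-1}=2V-R^{-1}$ on both sides gives
\[
VR\,\mathcal G_0=\mathcal G_0RV .
\]
Letting $t\to\infty$ again, we find that $V$ commutes with $\mathcal G_0$. The last display then says that $B:=V^{-1}\mathcal G_0=\mathcal G_0V^{-1}$ commutes with $R$. Therefore
\begin{equation}\label{eq:trace}
\tr\mathcal G(t)=\tr(BRV\overline R)=\tr(B\re R),\qquad
\tr B=\E\,(\xi\cdot\nabla F)\overline F=r .
\end{equation}
The second formula uses integration by parts in $\xi$ and Euler's identity.

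We now compute $\ima\E(\overline h\,\partial_th)$ in two ways, the derivative being taken at fixed $x$. From $h=f/c$ with $f$ real, and $\E|h|^2=1$, it equals $-\ima(c'/c)$. On the other hand $\partial_th=-i(Rx)\cdot\nabla_xh$, so \eqref{eq:ibp} gives
\[
\E(\overline h\,\partial_th)=-i\tr(R\,\Sigma\,\mathcal G).
\]
As $\Sigma$ and $\mathcal G$ are real and $(\re R)\Sigma=I$, the imaginary part is $-\tr\mathcal G$. Thus $\ima(c'/c)=\tr(B\re R)$. Integrating, and using \eqref{eq:R}, \eqref{eq:deg} and \eqref{eq:trace}, we get $\deg c=r$. This proves the claim.

To finish, note that $h(t,e)=0$ with $t$ real implies $f(t,e)=0$. If $\deg_tf=0$, it suffices to avoid the zero set of $f$. Otherwise, let $\overline f$ be obtained from $f$ by conjugating its coefficients. By the claim, $f$ and $\overline f$ are nonproportional irreducible polynomials of positive degree in $t$. Their resultant with respect to $t$ is then a nonzero polynomial in $x$. It vanishes at every real $e$ for which $f(\cdot,e)$ has a real zero, because such a zero is also a zero of $\overline f(\cdot,e)$.
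\end{proof}

\subsection{Proof of Theorem~\ref{MT}}
Proposition~\ref{prop:necessity} shows that (2) implies (1), with $r\le M$.

Assume (1). The matrix $W=Z^{-1}$ is symmetric, and $\re W=W(\re Z)\overline W$ is positive definite. Put $F(\xi)=P^{\rm top}(W\xi)$. By \eqref{eq:A},
\[
P^{\rm top}(A(\theta)^{-1}e)=
\begin{cases}
(\cos\theta)^{-r}F(R(\tan\theta)e),&\cos\theta\ne0,\\
(i\sin\theta)^{-r}F(e),&\cos\theta=0 .
\end{cases}
\]
Lemma~\ref{lem:direction} provides $e\in\R^d\setminus\{0\}$ for which this expression never vanishes. By compactness, there is a cone $\Gamma_0$ about $e$, with vertex $0$ and acute aperture, on which
\[
|P^{\rm top}(A(\theta)^{-1}x)|\ge c|x|^r\qquad\text{for every }\theta,
\]
with $c>0$. The other terms of $P_\theta$ in Lemma~\ref{lem:evolve} are $O((1+|x|)^{r-1})$, uniformly in $\theta$. Hence $u$ is zero-free on $Te+\Gamma_0$ for large $T$.

Finally, let $d=1$. Every cone contains points with $|x|$ arbitrarily large. At such points, Lemma~\ref{lem:evolve} shows that $u(\cdot,x)$ has the same winding number as $A^{-r}$. By \eqref{eq:A}, the only zero of $A^{-1}$ in $|w|\le1$ is a simple zero at $w=0$. Thus $M=r$. \qed

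\subsection{Proof of Corollary~\ref{cor:escape}}
Here $u$ is continuous everywhere, so by Theorem~\ref{MT} it has a zero over every cone. Taking cones with vertex $ke$, axis $e$ and aperture $1/k$ proves (1).

Under the hypothesis of (2), these zeros satisfy $\cos\theta_k\ne0$ for large $k$. Replacing $x_k$ by $\pm x_k$, we may assume that $|\theta_k|<\pi/2$. The lens transform (see \cite{Tao}) gives
\[
\bigl|(e^{it\Delta/2}\psi)\bigl(\sqrt{1+t^2}\,x\bigr)\bigr|=(1+t^2)^{-d/4}|u(\theta,x)|,\qquad t=\tan\theta,
\]
and (2) follows. \qed

\section{States without zeros}\label{sec:nodeless}

Theorem~\ref{MT} bounds the rank by the winding number. When there are no zeros at all, an identity for the mean phase bounds the winding number by the energy. We compare the two estimates.

\subsection{Proof of Theorem~\ref{thm:nodeless}(1)}
The matrix $Z$ in \eqref{eq:PG} is determined by $\psi$. It is therefore real if $\psi$ is real-valued, and scalar if $\psi$ is radial. This justifies the last sentence of the statement.

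Suppose that $\re Z$ and $\ima Z$ commute. After a rotation, $Z=\operatorname{diag}(z_1,\dots,z_d)$. Choosing $q,p\in\R^d$ with $Zq+ip=b$ in Lemma~\ref{lem:translate}, we may also assume that $b=0$. Both operations preserve the rank $r$ and the absence of zeros. Let $M$ be the winding number of $u$ on $\R^d$. By Theorem~\ref{MT}, $M\ge r$.

Put
\[
a_j:=\cos\theta+iz_j\sin\theta,\qquad
\omega_j:=\frac{\re z_j}{|a_j|^2},\qquad
w_j:=\frac{\overline{a_j}}{|a_j|},\qquad
y_j:=\sqrt{2\omega_j}\,x_j .
\]
Then $\omega_j=\frac d{d\theta}\arg a_j>0$, so $\dot w_j=-i\omega_jw_j$ and $\int_0^{2\pi}\omega_j\,d\theta=2\pi$. Take $\kappa_j=\lambda_j\sqrt{2\re z_j}$ in \eqref{eq:mehler}, and use $\overline{a_j}=a_j-2i\re z_j\sin\theta$. This shows that
\[
G_\theta(x)\prod_j\exp\left(\lambda_jw_jy_j-\tfrac12\lambda_j^2w_j^2\right)
\]
is a solution for every $\lambda\in\C^d$. The product is the generating function of the Hermite polynomials $\mathrm{He}_\alpha$, which are orthogonal for the standard Gaussian measure $\gamma$. Consequently, $u=G_\theta(x)\,\phi(\theta,y)$ with
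\[
\phi(\theta,y)=\sum_{|\alpha|\le r}c_\alpha\,w_1^{\alpha_1}\cdots w_d^{\alpha_d}\,\mathrm{He}_\alpha(y)
\]
and constant coefficients $c_\alpha$. In particular,
\begin{equation}\label{eq:OU}
i\partial_\theta\phi=\mathcal L\phi,\qquad
\mathcal L:=\sum_j\omega_j(\theta)\bigl(-\partial_j^2+y_j\partial_j\bigr),
\end{equation}
where derivatives are now taken in the variables $(\theta,y)$.

Normalize so that $\int|\phi|^2d\gamma=1$. By orthogonality, the numbers $n_j:=\int|\partial_j\phi|^2d\gamma$ do not depend on $\theta$. Moreover $\sum_jn_j\le r$, with equality only if $c_\alpha=0$ for all $|\alpha|<r$.

Since $\phi$ has no zeros, we can write $\phi=\sqrt\rho\,e^{iS}$ with $\rho$ and $S$ smooth. The factor $G_\theta$ has a periodic logarithm, so $S(\theta+2\pi,y)=S(\theta,y)-2\pi M$. The argument of a polynomial of degree at most $r$ varies by at most $\pi r$ along a line free of zeros. Hence $S$ is bounded on $[0,2\pi]\times\R^d$. We also have $\rho|\nabla S|^2\le|\nabla\phi|^2$ and $\rho|\partial_\theta S|\le|\phi\,\partial_\theta\phi|$. These bounds justify the differentiation and the integrations by parts below.

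From \eqref{eq:OU},
\[
\rho\,\partial_\theta S=-\re(\overline\phi\,\mathcal L\phi),\qquad
\partial_\theta\rho=2\ima(\overline\phi\,\mathcal L\phi).
\]
It follows that
\begin{align*}
\frac d{d\theta}\int\rho S\,d\gamma
&=-\sum_j\omega_jn_j+2\sum_j\omega_j\ima\int\partial_j(S\overline\phi)\,\partial_j\phi\,d\gamma\\
&=-\sum_j\omega_jn_j+2\sum_j\omega_j\int\rho\,(\partial_jS)^2\,d\gamma .
\end{align*}
Integrating over one period gives
\[
M=\sum_jn_j-\frac1\pi\sum_j\int_0^{2\pi}\omega_j\int\rho\,(\partial_jS)^2\,d\gamma\,d\theta\le r .
\]
Since $M\ge r$, we must have $\nabla S\equiv0$ and $\sum_jn_j=r$. If $r\ge1$, the second equality gives $\int\phi\,d\gamma=c_0=0$. This is impossible for a function without zeros whose argument is constant in $y$. Hence $r=0$. \qed

\subsection{Proof of Theorem~\ref{thm:nodeless}(2)}
Each $e^{-i\theta_jH_j}$ maps Gaussians to Gaussians, continuously in $\theta_j$; see \cite{Folland}. This proves one implication.

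Conversely, suppose that there is a continuous representative without zeros. Restricting it to $\theta_1=\dots=\theta_d$ and applying Theorem~\ref{MT}, we see that $\psi$ has the form \eqref{eq:PG}. Now fix $j$, fix real values of the variables $x_k$ with $k\ne j$, and set $\theta_k=0$ for $k\ne j$. The resulting function of $(\theta_j,x_j)$ is a solution of the one-dimensional oscillator without zeros. By part (1), its initial datum is a Gaussian, so $P$ does not depend on $x_j$. This holds for every $j$, and therefore $P$ is constant. \qed

\end{document}
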